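\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\O}{\mathscr O}
\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\D}{\mathsf D}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\ch}{\operatorname{ch}}
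\newcommand{\ex}{\operatorname{ex}}\newcommand{\DT}{\operatorname{DT}}

\title{Glued stability conditions on local del Pezzo threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeland, Del Monte and Giovenzana determined the stable objects and Donaldson-Thomas (DT) invariants of certain symmetric stability conditions on the canonical bundle of $\bP^1\times\bP^1$. We obtain an equally complete description for every del Pezzo surface other than $\bP^2$, and for the blow-up of $\bP^2$ in nine very general points. The stability conditions are glued from slope stability on two orbifold lines, and their DT invariants are given by a single formula. We show that nothing similar exists for ten or more points, or in the standard component for $\bP^2$. As an application, every local del Pezzo threefold gives rise to an analytic wall-crossing structure.
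\end{abstract}

\maketitle

\section{Introduction}

The canonical bundle $X=\omega_S$ of a smooth projective rational surface $S$ is a non-compact Calabi-Yau threefold. A typical stability condition on its compactly supported derived category $\D_c(X)$ has far too many stable objects for a list to be possible. There are exceptions when $S=\bP^1\times\bP^1$. These were found by Closset and Del Zotto \cite{CZ} and by Del Monte and Longhi \cite{DL}, and constructed rigorously by Xiong \cite{Xi}. Bridgeland, Del Monte and Giovenzana \cite{BDG} explained them as fixed points of a finite group action. Their main theorem computes all the DT invariants at these points, and they prove a similar result for cyclic orbifolds of the conifold.

For other del Pezzo surfaces there are predictions from physics. Spectra were conjectured in degrees $6$ and $4$ in \cite{DL}, and Del Monte \cite{DM} derived spectra for the other blow-ups of $\bP^2$ in at most five points from these by degeneration. We know of no such description, even conjectural, in degree less than $4$.

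In this paper we treat all degrees at once. The structure we use in place of a group action is a conic bundle on $S$.

\subsection{Gluing stability conditions}
Call $S$ \emph{admissible} if it is a del Pezzo surface other than $\bP^2$, or the blow-up of $\bP^2$ in nine very general points. Such a surface has a conic bundle $S\to\bP^1$ with $n=8-K_S^2\le 8$ singular fibres. Choose a splitting
\[n=n_0+n_1,\qquad 0\le n_0\le n_1\le 4.\]
It gives a semiorthogonal decomposition $\D(S)=\langle \D(C_0),\D(C_1)\rangle$, where $C_j$ is a projective line with $n_j$ orbifold points of order two (Proposition \ref{sod}). The stable sheaves on these curves are completely classified \cite{GL,LM}. We view them as sheaves on $X$ using the zero section.

\begin{thm}[see Theorem \ref{glue}]\label{A}
Let $S$ be admissible. There is a stability condition $\sigma$ on $\D_c(X)$, with the support property, whose stable objects up to shift are the stable sheaves on $C_0$, the stable sheaves on $C_1$, and the skyscraper sheaves of points of $X\setminus S$.
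\end{thm}

Several earlier ideas enter here. Gluing along a semiorthogonal decomposition is due to Collins and Polishchuk \cite{CP}, and lifting stability conditions to Calabi-Yau completions was studied by Ikeda and Qiu \cite{IQ}. We control morphisms by restricting to an anticanonical curve, following Kuleshov and Orlov \cite{KO}. The two curves $C_j$ are a geometric form of the splitting of the quiver into two four-dimensional subquivers observed in \cite{BDT,DL}.

\subsection{Donaldson-Thomas invariants}
For a class $\gamma\in\Gamma=K_0(S)$ let $r$ be the rank, $d=-K_S\cdot c_1$ the degree, and $q=\chi_S(\gamma,\gamma)$. Let $\delta$ be the class of a point. Write $\gamma=\gamma'+\gamma''$ with $\gamma'\in K_0(C_0)$ and $\gamma''\in K_0(C_1)$, and call $\gamma$ \emph{balanced} if
\[r(\gamma')\,d(\gamma'')=d(\gamma')\,r(\gamma'').\]

\begin{thm}\label{B}
For the stability condition of Theorem \ref{A} and any $\gamma\ne0$,
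\[\Omega_\sigma(\gamma)=\begin{cases}
1&\text{if $\gamma$ is balanced, $q=1$ and $\gcd(r,d)=1$,}\\
-2&\text{if $\gamma$ is balanced, $q=0$ and $\gcd(r,d)=2$,}\\
K_S^2-12&\text{if $\gamma\in\bZ\delta$,}\\
0&\text{otherwise.}\end{cases}\]
\end{thm}

For $S=\bP^1\times\bP^1$ this is \cite[Theorem 1.1]{BDG}. For $(n_0,n_1)=(1,1)$ and $(2,2)$ it gives the numerical form of the spectra conjectured in \cite{DL}. In degrees $1$ and $0$ we must take $n_1=4$, and a new phenomenon appears: the active rays are dense, although the invariants remain bounded.

\subsection{Further results}
Call a stability condition \emph{tame} if $\dim\Ext^1(E,E)$ is bounded on its stable objects, and the Euler form vanishes on any two semistable objects of equal phase. The stability conditions above are tame. The next result shows that the range of degrees in Theorem \ref{A} is the right one.

\begin{thm}[see Theorems \ref{nef} and \ref{plane}]\label{C}
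If $-K_S$ is not nef, then no stability condition on $\D_c(X)$ is tame. If $S=\bP^2$, then no stability condition in the component described by Bayer and Macr\`i \cite{BM} is tame.
\end{thm}

Thus the blow-up of $\bP^2$ in $k\ge1$ very general points has a tame stability condition on its canonical bundle if and only if $k\le9$. We also extend \cite[Theorem 1.2]{BDG}.

\begin{thm}\label{D}
Let $S$ be admissible or $\bP^2$. There is a connected component of $\Stab(X)$, containing stability conditions for which all skyscraper sheaves are stable, on which the DT invariants define an analytic wall-crossing structure in the sense of \cite{KS}.
\end{thm}

We do not settle the remaining surfaces with $-K_S$ nef, namely weak del Pezzo surfaces with $(-2)$-curves and special blow-ups in nine points. All our DT invariants are the numerical ones.

\section{Gluing stability conditions}

In this section we construct the orbifold lines $C_j$ and prove Theorem \ref{A}.

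\subsection{Conventions and notation}
We work over $\bC$ and write $\D(M)=D^b\Coh(M)$. All stability conditions are locally finite. We write $\cB*\cC$ for the class of objects $E$ fitting into a triangle $B\to E\to C$ with $B\in\cB$ and $C\in\cC$, and $\ex(-)$ for extension closure.

Let $p\colon X\to S$ be the projection and $\iota\colon S\to X$ the zero section. The class of $E\in\D_c(X)$ is $[p_*E]\in\Gamma$, and $\Stab(X)$ is the space of stability conditions with the support property for this lattice. We usually omit $\iota_*$. The Koszul resolution and Serre duality give
\begin{equation}\label{hom}
\Hom_X(A,B)=\Hom_S(A,B)\oplus\Hom_S(B,A[3])^*,\qquad A,B\in\D(S).
\end{equation}
The Euler form of $X$ is therefore $\langle\alpha,\beta\rangle=\chi_S(\alpha,\beta)-\chi_S(\beta,\alpha)=r(\alpha)d(\beta)-d(\alpha)r(\beta)$. We put
\[W=-d+ir\colon\Gamma\to\bZ[i].\]

Until the end of Section \ref{sec:DT} the surface $S$ is admissible. Fix a smooth curve $D\in|-K_S|$. Either $D$ is ample, or $D^2=0$ and $\Pic(S)\to\Pic(D)$ is injective. In both cases every curve in $S$ meets $D$. Taking determinants gives the following.
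\begin{itemize}
\item[$(\dagger)$] A map of vector bundles on $S$ which is an isomorphism along $D$ is an isomorphism.
\end{itemize}
Moreover $\omega_S$ has negative degree on each irreducible curve, except on $D$ when $D^2=0$, where it has degree zero and infinite order. Hence every compact curve in $X$ lies in $S$. So $\D_c(X)$ is the orthogonal sum of the category $\D_S(X)$ of objects supported on $S$, and the category of objects with finite support in $X\setminus S$.

\subsection{Orbifold lines}\label{lines}
Let $C$ be $\bP^1$ with $m\le4$ orbifold points of order two. We use the following results of Geigle and Lenzing \cite{GL} and Lenzing and Meltzer \cite{LM}. Torsion sheaves count as semistable of slope $\infty$.
\begin{itemize}
\item[(a)] The category $\Coh(C)$ is hereditary. The Serre functor is $\tau[1]$, where $\tau=-\otimes\omega_C$ and $\deg\omega_C=m/2-2\le0$. Indecomposable sheaves are semistable.
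\item[(b)] The form $q(\gamma)=\chi(\gamma,\gamma)$ on $K_0(C)$ is positive semi-definite, and rank and degree are jointly injective on its radical. The nonzero classes with $q\le1$ are, up to sign, the classes of indecomposable sheaves.
\item[(c)] The torsion sheaves form an orthogonal sum of uniserial categories, called tubes, indexed by the points of $\bP^1$. At an orbifold point the tube has two simple objects, both exceptional. At any other point it has one, with $\Ext^1=\bC$. The sum of the classes of the simple objects is the same for all tubes.
\item[(d)] If $m=4$, the semistable sheaves of any rational slope are the image of the torsion sheaves under an autoequivalence of $\D(C)$. If $m\le3$, the semistable sheaves of a given finite slope form a semisimple category with finitely many simple objects, all exceptional.
\end{itemize}
We call the category of semistable sheaves of a slope in $\mathbb Q\cup\{\infty\}$ \emph{tubular} if the slope is $\infty$ or $m=4$.

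\subsection{Conic bundles}
By adjunction $S$ has no smooth rational curve of self-intersection below $-1$. So it is the blow-up of a Hirzebruch surface in $n$ points on distinct fibres. Let $\pi\colon S\to\bP^1$ be the resulting conic bundle, $f$ the fibre class, $h$ the pullback of a section, and $e_1,\dots,e_n$ the exceptional curves.

\begin{prop}\label{sod}
There is a semiorthogonal decomposition $\D(S)=\langle\cD_0,\cD_1\rangle$ with Fourier-Mukai equivalences $\D(C_j)\cong\cD_j$. These take vector bundles to vector bundles of the same rank, and torsion sheaves to pure one-dimensional sheaves supported on fibres. On $K_0(C_j)$ the function $d-2\deg$ is a multiple of the rank.
\end{prop}

\begin{proof}
Let $c_1,\dots,c_m$ be components of distinct singular fibres, lying over a divisor $P\subset\bP^1$. Put $c=\sum c_k$ and $T=\O\oplus\O(c)$. We have $R\pi_*\O(c)=\O$ and $R\pi_*\O(-c)=\O(-P)$. Thus $R\pi_*\mathcal End(T)$ is the hereditary order whose modules are the sheaves on the line $C$ with orbifold points $P$.

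By the projection formula, tensoring with $T$ over this order is a fully faithful functor $\D(C)\to\D(S)$. It takes locally projective modules to vector bundles. It takes the simple torsion sheaves to $\O_{c_k}(-1)$, $\O_{f-c_k}$, and the structure sheaves of the other fibres. The stated properties follow. The image is generated by $\pi^*\D(\bP^1)$ together with either the sheaves $\O_{c_k}(-1)$ or the sheaves $\O_{f-c_k}$.

Orlov's theorems \cite{Or} give $\D(S)=\langle\{\O_{e_k}(-1)\}_k,\ \pi^*\D(\bP^1)(-h),\ \pi^*\D(\bP^1)\rangle$. Moving $n_1$ of the first objects to the end with the Serre functor, we get $\D(S)=\langle\cD_0,\cD_1\rangle$ with
\[\cD_0=\langle\{\O_{e_k}(-1)\}_{k\le n_0},\ \pi^*\D(\bP^1)\rangle\otimes\O(-h),\qquad
\cD_1=\langle\pi^*\D(\bP^1),\ \{\O_{e_k}\}_{k>n_0}\rangle.\]
Both have the form just described, the first up to a twist.
\end{proof}

Set $\cD_{j+2}=\cD_j\otimes\omega_S^{-1}$ and $C_{j+2}=C_j$, as for a helix \cite{BS}. Then $\D(S)=\langle\cD_j,\cD_{j+1}\rangle$ for all $j\in\bZ$, and each $\cD_j$ has the properties in Proposition \ref{sod}. Write $\Gamma_j=K_0(\cD_j)$. Slope stability on $C_j$ is a stability condition on $\cD_j$ with central charge $W$. We denote its slicing by $\cA_j$, so that $\cA_j((0,1])=\Coh(C_j)$. We give $\D(D)$ its standard stability condition.

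\begin{lemma}\label{res}
\begin{itemize}
\item[(i)] If $A\in\cA_j(\phi)$ is nonzero, then $A|_D$ is nonzero and semistable of phase $\phi$. If $A$ is stable and exceptional, then $A|_D$ is stable and $\gcd(r(A),d(A))=1$.
\item[(ii)] For $B\in\cA_j(\beta)$ and $A\in\cA_{j+1}(\alpha)$, restriction gives $\Hom_S(B,A)=\Hom_D(B|_D,A|_D)$. This vanishes unless $\beta\le\alpha\le\beta+1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may assume that $A$ is a stable sheaf. The torsion case is clear from the list of simple sheaves above. For a bundle we have an exact sequence
\[\bC=\Hom_S(A,A)\to\Hom_D(A|_D,A|_D)\to\Ext^1_S(A,A\otimes\omega_S)=\Ext^1_S(A,A)^*.\]
The last term is $\Hom(A,\tau A)$, which has dimension at most one by (a). An unstable bundle on an elliptic curve is a sum of two bundles of different slopes, so it has at least three independent endomorphisms. Hence $A|_D$ is semistable. If $A$ is exceptional then $A|_D$ is simple, and so is stable with coprime rank and degree.

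For (ii), Serre duality and semiorthogonality give $\Hom^*_S(B,A\otimes\omega_S)=0$, which is the first claim. The second follows from (i) and Serre duality on $D$.
\end{proof}

\subsection{The glued stability condition}
Define $Z_j\colon\Gamma=\Gamma_j\oplus\Gamma_{j+1}\to\bZ[i]$ to be $-W$ on $\Gamma_j$ and $W$ on $\Gamma_{j+1}$. The stability condition of Theorem \ref{A} is $\sigma=\sigma_0$ in the following result.

\begin{thm}\label{glue}
There is a stability condition $\sigma_j=(Z_j,\cP_j)\in\Stab(X)$ with these properties.
\begin{itemize}
\item[(i)] The stable objects of phase $\phi\in(0,1]$ are the simple objects of $\cA_j(\phi)[1]$ and of $\cA_{j+1}(\phi)$, together with the sheaves $\O_x$ for $x\notin S$ when $\phi=1$.
\item[(ii)] An object $E$ lies in $\cP_j(\phi)$ precisely if $p_*E$ is the cone of a map $B\to A$ with $B\in\cA_j(\phi)$ and $A\in\cA_{j+1}(\phi)$. All zero-dimensional sheaves lie in $\cP_j(1)$.
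\end{itemize}
\end{thm}

\begin{proof}
We first work in $\D_S(X)$. For $\phi\in\bR$, call the simple objects of $\cA_j(\phi+1)$ and $\cA_{j+1}(\phi)$ \emph{generators of phase $\phi$}. Let $\cP_j(\phi)$ be their extension closure.

Let $A,B$ be generators with $\phi(B)<\phi(A)+1$. We claim that
\begin{equation}\label{key}
\Hom_X(A,B)=\begin{cases}\Hom_S(A,B)&\text{if $A,B$ lie in the same component,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In the first case the second summand of \eqref{hom} vanishes, because the curve is hereditary and $\phi(A[3])-\phi(B)>2$. In the second case one summand of \eqref{hom} vanishes by semiorthogonality. By Lemma \ref{res}(ii) the other vanishes unless $1\le\phi(B)-\phi(A)\le2$. This proves \eqref{key}. In particular $\Hom(\cP_j(\phi),\cP_j(\psi))=0$ for $\phi>\psi$.

Every $E\in\D_S(X)$ is an iterated extension of objects of $\D(S)$, so it has a finite filtration whose factors $E_k$ are generators. The mass $\sum|Z_j(E_k)|$ takes only finitely many values below any bound. Choose a filtration of least mass, and among these one with the fewest pairs $k<l$ such that $\phi(E_k)<\phi(E_l)$. We show that there are no such pairs.

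If there is one, then some pair of adjacent factors gives a triangle
\[A\to M\to B\xrightarrow{\ e\ }A[1],\qquad\phi(A)<\phi(B).\]
If $e=0$ we can exchange $A$ and $B$, reducing the number of pairs. So $e\ne0$. By \eqref{key} the triangle then comes from a single component, and $\phi(B)\le\phi(A)+1$. If equality holds then $e$ is an isomorphism, and deleting both factors reduces the mass.

Otherwise let $M_1,M_2,\dots$ be the Harder-Narasimhan (HN) factors of $M$ in this component. Their phases lie in $[\phi(A),\phi(B)]$. So $Z_j(M_t)=a_tZ_j(A)+b_tZ_j(B)$ with $a_t,b_t\ge0$ and $\sum a_t=\sum b_t=1$. By the triangle inequality, replacing $A,B$ by the stable factors of $M$ reduces the mass unless $a_tb_t=0$ for all $t$. In that case $Z_j(M_1)=Z_j(B)$. The map $M_1\to B$ is nonzero since $\Hom(M_1,A)=0$, and it is then an isomorphism since $B$ is stable. This contradicts $e\ne0$.

Thus HN filtrations exist. By \eqref{key} a nonzero map between generators of equal phase is an isomorphism, so the generators are exactly the stable objects. They satisfy $q\le1\le|W|$, and $q+|W|^2$ is positive definite on each component by (b). This gives the support property.

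Now take $s\in S$ and decompose $\O_s$ as the cone of $B\to A$, with $B\in\cD_j$ and $A\in\cD_{j+1}$. For every bundle $V$ on $C_{j+1}$ the space $\Hom^*(V,A)=\Hom^*(V,\O_s)$ is concentrated in degree $0$. This forces $A$ to be a torsion sheaf on $C_{j+1}$. For every bundle $V$ on $C_j$ the space $\Hom^*(B,V)=\Hom^*(\O_s,V[1])$ is concentrated in degree $1$. So $B$ is a torsion sheaf too, by Serre duality on $C_j$. In particular $Z_j(\delta)<0$, and we can extend $\sigma_j$ to $\D_c(X)$ by giving the points of $X\setminus S$ phase $1$. This proves (i).

Finally, consider the exact functor sending $E$ to the two components of $p_*E$. It takes each stable object of phase $\phi$ to a nonzero object of $\cA_j(\phi)[1]\times\cA_{j+1}(\phi)$. It therefore takes HN filtrations to HN filtrations, and (ii) follows.
\end{proof}

By (ii), the semistable objects of a given class and phase form an open substack of the stack of objects. It is of finite type, because $E$ is determined by the map $B\to A$ and the Higgs field $p_*E\to p_*E\otimes\omega_S$.

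\section{The DT invariants}\label{sec:DT}

In this section we prove Theorem \ref{B}, one ray at a time. Fix $\phi\in(0,1]$ such that $\bR_{>0}e^{i\pi\phi}$ contains a primitive vector $w\in\bZ[i]$. All other rays are empty. We abbreviate $\cA_j(\phi)$ and $\cP_j(\phi)$ to $\cA_j$ and $\cP_j$, and put
\[\Lambda_j=\{\gamma\in\Gamma_j:W(\gamma)\in\bZ w\},\qquad\Lambda=\Lambda_0\oplus\Lambda_1.\]
On these lattices we write $W=\ell\cdot w$, so that $\gcd(r,d)=|\ell|$. The classes of objects of $\cP_0$ lie in $\Lambda$. The Euler form vanishes on $\Lambda$, and the sum $\Lambda_0\oplus\Lambda_1$ is orthogonal for $q$.

Let $R_j$ be the set of classes of exceptional simple objects of $\cA_j$. These have $(q,\ell)=(1,1)$ by Lemma \ref{res}. If $\cA_j$ is tubular, its other simple objects have a common class $\delta_j$ with $(q,\ell)=(0,2)$, and $R_j=\delta_j-R_j$.

\subsection{Basic computations}
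Let $\cC\subset\cP_0$ be an open subcategory, closed under extensions and summands. Integrating the logarithm of its characteristic element in the Hall algebra against the Behrend function gives the Joyce-Song invariants $\DT_\cC(\gamma)=\sum_{k|\gamma}k^{-2}\,\Omega_\cC(\gamma/k)$. See \cite{JS}, and \cite{BCR} for subcategories of this kind. The ray $\phi$ contributes $\Omega_{\cP_0}(\gamma)+\Omega_{\cP_0}(-\gamma)$ to $\Omega_\sigma(\gamma)$.

We use two standard facts.
\begin{itemize}
\item[(DT1)] If $\cC=\cC_1*\dots*\cC_k$ with $\Hom(\cC_a,\cC_b)=0$ for $a<b$, then $\Omega_\cC=\sum_a\Omega_{\cC_a}$.
\item[(DT2)] The zero-dimensional sheaves on $X$ have $\Omega(k\delta)=-e(X)=K_S^2-12$ for all $k\ge1$.
\end{itemize}
The first is the wall-crossing formula for vanishing Euler form. It follows from the Baker-Campbell-Hausdorff formula and the fact that integration is a map of Lie algebras \cite[Theorem 5.14]{JS}. The Behrend function identities needed for complexes on $X$ are supplied by \cite{BD,Bu}. The second is \cite[Section 6.3]{JS}.

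\begin{lemma}\label{curve}
The nonzero invariants of $\cA_j$ are $\Omega=1$ on $R_j$ and, if $\cA_j$ is tubular, $\Omega(\delta_j)=-2$.
\end{lemma}

\begin{proof}
By \eqref{hom} the embedding $\cA_j\subset\Coh(X)$ preserves $\Hom$ and $\Ext^1$. So the smooth stack of semistable sheaves on $C_j$ is open in the stack of sheaves on $X$, and we can compute on $C_j$. The sums of copies of one exceptional object contribute $\Omega=1$ in its class, which settles the semisimple case.

In the tubular case we may assume by (d) that $\cA_j$ consists of the torsion sheaves. Consider a tube with two simple objects $B,B'$, and let $0\to B\to N\to B'\to0$ be the non-split extension. The composition factors of an indecomposable object alternate, so
\begin{equation}\label{tube}
\ex(B,B')=\ex(B')*\ex(N)*\ex(B).
\end{equation}
For a suitable labelling, the objects $N$ and the remaining tubes generate the pullback of the category of torsion sheaves on $\bP^1$. This is the category of regular Kronecker modules, whose only nonzero invariant is $-e(\bP^1)=-2$, in length one. Now apply (DT1).
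\end{proof}

\subsection{Mutation}
The remaining invariants are found by comparing $\sigma_j$ with $\sigma_{j+1}$.

\begin{lemma}\label{mut}
Suppose that $\cA_{j+1}$ is tubular.
\begin{itemize}
\item[(i)] Each $B\in\cA_j$ fits into an exact sequence $0\to B\to B^\sharp\to B'\to0$ with $B^\sharp\in\cA_{j+1}$ and $B'\in\cA_{j+2}$. The functor $B\mapsto B'$ is an equivalence $\cA_j\cong\cA_{j+2}$, and $[B^\sharp]=\ell(B)\,\delta_{j+1}$.
\item[(ii)] With $\cU=\cP_j\cap\cP_{j+1}$ we have torsion pairs $\cP_j=\cU*\cA_{j+1}$ and $\cP_{j+1}=\cA_{j+1}[1]*\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For any $B\in\cD_j$, the decomposition $\langle\cD_{j+1},\cD_{j+2}\rangle$ gives a triangle $B\to B^\sharp\to B'$. The mutation $B\mapsto B'$ is an equivalence $\cD_j\cong\cD_{j+2}$. For $A\in\cD_{j+1}$ we have
\begin{equation}\label{adj}
\Hom(B^\sharp,A)=\Hom(B,A),\qquad\Hom(A,B^\sharp)=\Hom(A,B').
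\end{equation}
Note also that
\begin{equation}\label{back}
\Hom_S(\cA_{j+2},\cA_j)=0,
\end{equation}
since these spaces are Serre dual to $\Ext^2$ groups between sheaves on $C_j$.

Let $B\in\cA_j$. By \eqref{adj} and Lemma \ref{res}(ii), $B^\sharp$ maps nontrivially only to semistable objects of $\cD_{j+1}$ with phase in $[\phi,\phi+1]$. So its HN factors have phase at least $\phi$. Suppose that the first factor $A$ has phase greater than $\phi$. Then so does $\tau A$, because either $\phi=1$ or $\tau$ preserves slopes. But $\Hom(B^\sharp,\tau A[1])=\Hom(A,B^\sharp)^*\ne0$, a contradiction. Hence $B^\sharp\in\cA_{j+1}$.

Now $B'|_D$ is the cone of a map between semistable objects of phase $\phi$. By Lemma \ref{res}(i), the HN factors of $B'$ therefore have phase $\phi$ or $\phi+1$. For $N\in\cA_{j+2}$ we have $\Hom(N[1],B')=\Hom(N,B)=0$ by \eqref{back}. So $B'\in\cA_{j+2}$. The same argument with arrows reversed, using the second identity of \eqref{adj}, shows that $B'\in\cA_{j+2}$ implies $B\in\cA_j$.

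The equivalence preserves simple objects and the form $q$, so it preserves $\ell$. Thus $\ell(B^\sharp)=2\ell(B)$. Also $q(B^\sharp)=\chi_S(B,B^\sharp)=\langle B,B^\sharp\rangle=0$, so $[B^\sharp]$ is a multiple of $\delta_{j+1}$. This determines it.

(ii) The triangle $B'\to B[1]\to B^\sharp[1]$ shows that $\cA_j[1]\subset\cP_{j+1}$. So each simple object of $\cP_j$ lies in $\cP_{j+1}$ or in $\cA_{j+1}$. Both $\cP_{j+1}$ and $\cA_{j+1}[1]$ are Serre subcategories of the heart of $\sigma_{j+1}$ on the interval $(\phi-1,\phi]$. Taking cohomology for this heart, each $E\in\cP_j$ fits into a triangle $U\to E\to A$ with $U\in\cP_{j+1}$ and $A\in\cA_{j+1}$.

The cokernel of $E\to A$ in $\cP_j$ lies in $\cA_{j+1}$. It vanishes because $\Hom(U[1],\cA_{j+1})=0$. Hence $U\in\cU$. Comparing phases for $\sigma_{j+1}$ also gives $\Hom(\cU,\cA_{j+1})=0$. The second torsion pair is obtained dually, starting from $\cA_{j+2}\subset\cP_j$.
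\end{proof}

\subsection{The three kinds of ray}
Since $n_0\le n_1$, if $\cA_0$ is tubular then so is $\cA_1$.

\begin{prop}\label{rays}
\begin{itemize}
\item[(I)] If neither $\cA_0$ nor $\cA_1$ is tubular, then $\Omega_{\cP_0}=\Omega_{\cA_0[1]}+\Omega_{\cA_1}$.
\item[(II)] If only $\cA_1$ is tubular, then $\Omega_{\cP_0}=\Omega_{\cA_0[1]}+\Omega_{\cA_1}+\Omega_{\cA_2}$.
\item[(III)] If both are tubular, then
\[\Omega_{\cP_0}=\sum_{j\le0}\Omega_{\cA_j[1]}+\Omega_\cM+\sum_{j\ge1}\Omega_{\cA_j},\qquad\cM=\bigcap_{j\in\bZ}\cP_j.\]
For $\phi=1$ the category $\cM$ consists of the zero-dimensional sheaves on $X$. For $\phi<1$ we have $\Omega_\cM=0$.
\end{itemize}
\end{prop}

\begin{proof}
In (I) and (II) we have $\phi<1$, so the $\cA_j$ consist of bundles. Let $B\in\cA_0$ and $A\in\cA_1$ be simple and exceptional. By Lemma \ref{res}, a nonzero map $B\to A$ restricts to an isomorphism on $D$. It is then an isomorphism by $(\dagger)$, contradicting semiorthogonality. Since $\chi(B|_D,A|_D)=0$, we conclude that
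\begin{equation}\label{orth}
\Hom^*_S(B,A)=0.
\end{equation}
In case (I) this gives $\cP_0=\cA_0[1]\oplus\cA_1$.

\smallskip
(II) Let $B\in\cA_0$ be simple. By \eqref{adj} and \eqref{orth}, $B^\sharp$ has no exceptional simple quotient. As $\ell(B^\sharp)=2$, it is a non-exceptional simple object of $\cA_1$.

Distinct simple objects $B_1,B_2$ of $\cA_0$ are completely orthogonal, so their restrictions to $D$ are not isomorphic. If $B_1^\sharp\cong B_2^\sharp$, the map $B_1\oplus B_2\to B_1^\sharp$ would be an isomorphism along $D$. This is impossible by $(\dagger)$. It now follows from \eqref{hom} and \eqref{adj} that $\cP_0$ is the orthogonal sum of the categories $\ex(B[1],B^\sharp)$ and the remaining tubes of $\cA_1$.

The sequence $0\to B\to B^\sharp\to B'\to0$ and \eqref{adj} give
\[\Hom_S^*(B',B)=\bC[-1]=\Hom_S^*(B,B').\]
So $\ex(B,B')\subset\Coh(X)$ is a length category whose Ext quiver is an oriented two-cycle. Such a category is uniserial, and so \eqref{tube} holds with $N=B^\sharp$. Its tilt at the torsion-free class $\ex(B)$ is $\ex(B[1])*\ex(B')*\ex(B^\sharp)$. This tilt is closed under extensions, contains $B[1]$ and $B^\sharp$, and lies in $\ex(B[1],B^\sharp)$. The two categories are therefore equal. Hence $\cP_0=\cA_0[1]*\cA_2*\cA_1$, and (DT1) applies.

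\smallskip
(III) Here $\phi=1$ or $K_S^2=0$, and Lemma \ref{mut} holds for all $j$. By part (ii) of that lemma:
\begin{itemize}
\item an object $E\in\cP_{j+1}$ lies in $\cP_j$ precisely if $\Hom(\cA_{j+1}[1],E)=0$;
\item an object $E\in\cP_j$ lies in $\cP_{j+1}$ precisely if $\Hom(E,\cA_{j+1})=0$.
\end{itemize}
Sheaves have no negative Ext groups, so $\cA_k\subset\cP_j$ for $j<k$, and $\cA_k[1]\subset\cP_j$ for $j\ge k$. Write $\cP_{[a,b]}=\bigcap_{a\le j\le b}\cP_j$. We claim that
\begin{equation}\label{peel}
\cP_{[a,b]}=\cP_{[a,b+1]}*\cA_{b+1}=\cA_a[1]*\cP_{[a-1,b]}.
\end{equation}
Indeed, given $E\in\cP_{[a,b]}$, take the triangle $U\to E\to A$ with $U\in\cP_{[b,b+1]}$ and $A\in\cA_{b+1}$. For $a\le j<b$ there are no nonzero maps from $\cA_{j+1}[1]$ to $E$ or to $A[-1]$, and hence none to $U$. Descending induction gives $U\in\cP_{[a,b+1]}$. The second equality is dual.

By Lemma \ref{mut}(i) the classes of objects of $\cA_j$ and $\cA_{j+1}$ span a lattice independent of $j$. Evaluating on these objects shows that $Z_{j+1}=Z_j-2W$ there, so
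\begin{equation}\label{Zj}
Z_j=Z_0-2jW.
\end{equation}
In particular nonzero objects of $\cA_{-N}$ and $\cA_{N+1}$ have $|Z_0|\ge2N+1$. So for a fixed class, $\cP_{[-N,N]}$ and $\cM$ have the same objects once $N$ is large. The formula for $\Omega_{\cP_0}$ follows from \eqref{peel} and (DT1).

It remains to describe $\cM$. Let $E\in\cM$. Since $Z_j(E)\in\bR_{\ge0}w$ for all $j$, equation \eqref{Zj} gives $r(E)=d(E)=0$. Tensoring with $\omega_S$ therefore fixes the class of $E$. It also preserves $\cM$, since it carries $\cP_{j+2}$ to $\cP_j$. So the objects $E\otimes p^*\omega_S^k$ form a bounded family. Hence, for each cohomology sheaf $F$ of $p_*E$, the classes $[F\otimes\omega_S^k]$ are finite in number. This forces $r(F)=d(F)=0$.

Write $p_*E$ as the cone of $B\to A$, as in Theorem \ref{glue}(ii). A nonzero subsheaf of $B$ has $r>0$ or $d>0$, so this map is injective. Thus $E$ is a sheaf, and the only curve that can lie in the support of $p_*E=A/B$ is $D$. If $\phi=1$ then $A$ is supported on fibres, so $E$ is zero-dimensional. The converse is part of Theorem \ref{glue}(ii).

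If $\phi<1$ then $A$ and $B$ are bundles, so $E$ is pure of dimension one and is supported on $D\subset X$. Filter $E$ by powers of the ideal of $D$, and take the determinant of the associated graded sheaf. For a fixed class $\gamma$ this defines a constructible map to a component of $\Pic(D)$. So $\DT_\cM(\gamma)$ is the Euler integral of a constructible function on this elliptic curve. Tensoring with $\omega_S$ preserves $\cM$ and the Behrend function. Hence the function is invariant under translation by a positive power of $\omega_S|_D$, which has infinite order. The function is therefore constant, and its integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Section \ref{lines}, if $\cA_j$ is tubular then the classes in $\Lambda_j$ with $q=0$ form $\bZ\delta_j$, and those with $q=1$ form $R_j+\bZ\delta_j$. If not, these sets are $\{0\}$ and $\pm R_j$. Since $q$ is additive and non-negative on $\Lambda_0\oplus\Lambda_1$, we can list the relevant classes in $\Lambda$. With $\kappa=\delta_1-\delta_0$ they are
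\[\begin{array}{c|c|c}
&(q,\ell)=(1,1)&(q,\ell)=(0,2)\\\hline
\text{(I)}&R_0\sqcup R_1&\text{none}\\
\text{(II)}&R_0\sqcup R_1\sqcup(\delta_1-R_0)&\delta_1\\
\text{(III)}&\bigsqcup_{k\in\bZ}\big((R_0\sqcup R_1)+k\kappa\big)&\delta_0+\bZ\kappa
\end{array}\]
In case (II), Lemma \ref{mut}(i) gives $R_2=\delta_1-R_0$. In case (III) it gives $\delta_j=\delta_0+j\kappa$ and $R_{j+2}=\delta_{j+1}-R_j=R_j+\kappa$. So the table lists, once each, the classes of the simple objects of the categories $\cA_j$ occurring in Proposition \ref{rays}.

By Lemma \ref{curve}, the ray $\phi$ contributes $1$ to each class of $\Lambda$ with $(q,|\ell|)=(1,1)$, and $-2$ to each class with $(q,|\ell|)=(0,2)$. Its only other contribution is (DT2), when $\phi=1$. Finally, every class in $\Lambda$ is balanced, and a balanced class with $W\ne0$ lies in $\Lambda$ for exactly one $\phi$.
\end{proof}

\subsection{Examples}

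\begin{example}
For $S=\bP^1\times\bP^1$ put
\[\gamma_1=[\O],\quad\gamma_2=-[\O(-f)],\quad\gamma_3=-[\O(f-h)],\quad\gamma_4=[\O(-h)],\]
where $h$ is the class of the other ruling. Then $Z_0(\gamma_1)=Z_0(\gamma_3)$, $Z_0(\gamma_2)=Z_0(\gamma_4)$ and $\sum\gamma_k=\delta$. Theorem \ref{B} gives $\Omega=1$ on $\pm(\gamma_1+k(\gamma_1+\gamma_2))$ and $\pm(\gamma_3+k(\gamma_3+\gamma_4))$. It gives $\Omega=-2$ on $\pm(\gamma_1+\gamma_2)+k\delta$, and $\Omega=-4$ on nonzero multiples of $\delta$. This is the list in \cite{BDG}.
\end{example}

\begin{example}
For a cubic surface take $(n_0,n_1)=(2,3)$. The stable bundles are six line bundles of each degree and one rank two bundle of each odd degree, all with $\Omega=1$. On the real axis we have, up to sign, the line bundles on the ten components of singular fibres with $\Omega=1$, the line bundles on smooth fibres with $\Omega=-2$, and $\Omega(k\delta)=-9$.
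\end{example}

\begin{example}
In degree one $(n_0,n_1)=(3,4)$. Every finite rational slope carries eight classes with $\Omega=1$ and one with $\Omega=-2$ coming from $C_1$. Each stable bundle $B$ on $C_0$ adds two classes with $\Omega=1$, those of $B[1]$ and $B'$. The object $B'$ is strictly semistable.
\end{example}

\begin{remark}\label{geo}
Let $F$ be a proper nonzero subobject of a skyscraper sheaf $\O_x$ in $\cP_0(1)$. It has no nonzero subobject in any $\cA_j[1]$, since $\O_x$ is a sheaf. It has none in $\cM$, since $|Z_0(F)|<|Z_0(\delta)|$. So by \eqref{peel} it is an extension of objects of the $\cA_j$ with $j\ge1$, and $d(F)>0$. It follows that all skyscraper sheaves become stable when $Z_0$ is deformed to $Z_0+i\epsilon d$ with $\epsilon>0$ small.
\end{remark}

\section{Other surfaces}

Here we prove the two parts of Theorem \ref{C}.

\subsection{Non-nef anticanonical class}

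\begin{thm}\label{nef}
Let $S$ be a smooth projective rational surface with $-K_S$ not nef. For every stability condition on $\D_c(X)$, the numbers $\dim\Ext^1(E,E)$ are unbounded on stable objects.
\end{thm}

\begin{proof}
Choose an irreducible curve $C\subset S$ with $K_S\cdot C>0$. For $k$ large and $s\in H^0(C,\omega_S^k|_C)$ general, the $k$-th roots of $s$ form an irreducible compact curve $\Sigma_s\subset X$ not contained in $S$. These curves are distinct, and they form families whose dimension tends to infinity with $k$.

Since $S$ has no pluricanonical forms, it is the only compact surface in $X$. The curve $\Sigma_s$ lies in the support of some stable factor of $\O_{\Sigma_s}$, and must therefore be an irreducible component of that support.

Stable objects are simple and have no negative self-extensions. Such complexes are parametrised by an algebraic space, locally of finite type and with countably many components, whose tangent space at $E$ is $\Ext^1(E,E)$. (Apply \cite{In} to a compactification of $X$.) Suppose that these tangent spaces had dimension at most $N$ at all stable objects. Then the stable objects would be covered by countably many families of dimension at most $N$, and so would the irreducible components of their supports. As $\bC$ is uncountable, these cannot include all the $\Sigma_s$.
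\end{proof}

\subsection{The projective plane}
Let $S=\bP^2$. Points outside the zero section again form an orthogonal summand, so we work in $\D_S(X)$. Let $\Stab^\dagger$ be the component containing the geometric stability conditions, those for which all skyscraper sheaves are stable of equal phase.

\begin{thm}\label{plane}
No $\sigma\in\Stab^\dagger$ is tame. Unless its central charge takes values in a real line, the invariants $\Omega_\sigma(\gamma)$ are unbounded.
\end{thm}

\begin{proof}
If the central charge lies in a real line, then a single category $\cP(\phi)$ is a heart, and the Euler form does not vanish on it. Assume that this is not the case.

By \cite[Theorems 1 and 2.5]{BM}, up to autoequivalences and the action of $\bC$, the point $\sigma$ is a limit of geometric stability conditions with central charges $-\ch_2+a\,c_1+b\,r$, where $\operatorname{Im}a>0$. Put $s=-\operatorname{Im}b/\operatorname{Im}a$ and $t=\operatorname{Re}b+s\operatorname{Re}a$. The pairs $(s,t)$ which occur form an open set $G$, preserved by increasing $t$, with
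\[\{t>s^2/2\}\subset G\subset\{t>s^2/2-1\}.\]
The heart $\cB_s$ is the tilt of the category of sheaves at the slope $c_1/r=s$. The second inclusion keeps $s$ bounded in the limit, so $\operatorname{Im}a\to0$ would force $\operatorname{Im}b\to0$. Hence $\operatorname{Im}a>0$ at $\sigma$. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\bR)$ we may take $a=i$.

Let $(s_0,t_0)$ be the coordinates of $\sigma$. Walls for the class $\delta$ are locally finite and lie in lines $s=\mathrm{const}$. So for some choice of sign, the half-disc $\pm(s-s_0)>0$ around $\sigma$ is geometric, and $G$ contains the vertical strip above it.

Fix $k\ge1$. Take a class $v$ with $r=0$, $c_1=k$ and $\chi$ coprime to $k$, such that $\lambda=\ch_2(v)/k$ satisfies $\pm\lambda\gg0$. The line of slope $\lambda$ through $(s_0,t_0)$ runs from $\sigma$ through $G$ into the region $t>s^2/2$. It meets that region in a chord $s_1<s<s_2$ with $s_2-s_1>k$. After a shear, the central charges along this line have constant real part, vanishing on $v$. The categories $\cP(>\frac12)$ and $\cP(\frac12)$ are therefore constant along the line (see \cite{Ba}).

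Let $E\in\cP(\frac12)$ have class $v$. It lies in $\cB_s$ for all $s\in(s_1,s_2)$. Its two cohomology sheaves have the same rank $\rho$, so $k\ge\rho(s_2-s_1)$, giving $\rho=0$. Thus $E$ is a one-dimensional sheaf. It is Gieseker stable, since its subsheaves are subobjects.

Conversely let $E$ be a Gieseker stable sheaf of class $v$. Any $F$ which is a subobject of $E$ in all these hearts satisfies $0\le c_1(F)-s\,r(F)\le k$ on the chord. So $r(F)=0$, and $F$ is a subsheaf. Applying this to the part of $E$ in $\cP(>\frac12)$, and then to subobjects in $\cP(\frac12)$, shows that $E$ is $\sigma$-stable.

These sheaves are scheme-theoretically supported on $\bP^2$. Their moduli space is smooth and projective of dimension $k^2+1$ \cite{LP}, and has no odd cohomology \cite{Ma}. Hence $\dim\Ext^1(E,E)\ge k^2+1$ and $|\Omega_\sigma(v)|\ge k^2+2$.
\end{proof}

\section{Analytic wall-crossing structures}

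As in \cite{BDG}, we use the wall-crossing formula to regard the DT invariants on a component of $\Stab(X)$ as a continuous family of stability data. To a strict sector is attached the ordered product, over its rays, of the automorphisms $\exp\{\sum\DT(\gamma)x^\gamma,-\}$ of the formal torus. The data are analytic if these products are given by convergent series. Analyticity is an open and closed condition \cite[Section 3.5]{KS}, so it suffices to check it at one point of the component.

\begin{proof}[Proof of Theorem \ref{D}]
For admissible $S$ take the component containing $\sigma_0$. By Remark \ref{geo} it contains stability conditions for which all skyscraper sheaves are stable.

By the support property, the active classes in a closed strict sector lie in a closed strict cone. Grade them by an integral linear form which is positive on this cone. By Theorem \ref{B} the numbers $a_k=\sum_{\deg\gamma=k}\|\gamma\|\,|\DT(\gamma)|$ grow polynomially, so $g(z)=\sum a_kz^k$ converges at $z=\frac12$.

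Apply the ordered product to $x^\beta$ and expand all the exponentials. In a term which raises the degree by $k$, each bracket with $x^\gamma$ contributes a factor of size at most $c\,\|\gamma\|\,(k+\|\beta\|)$, for a constant $c$. The sum of the absolute values of these terms is thus at most the coefficient of $z^k$ in $\exp\big(c(k+\|\beta\|)g(z)\big)$. This is at most
\[2^k\exp\big(c\,(k+\|\beta\|)\,g(\tfrac12)\big).\]
The bound is exponential in $k$, so the series converges.

For $S=\bP^2$ choose a point of $\Stab^\dagger$ whose heart consists of the zero-dimensional sheaves on $[\bC^3/\bZ_3]$. The stability data are determined by the automorphism attached to this heart and its conjugate under $x^\gamma\mapsto x^{-\gamma}$. This automorphism multiplies each $x^\beta$ by a Laurent monomial in the generating series of framed invariants at the three vertices of the McKay quiver (see \cite[Section 7]{JS} and \cite[Section 10]{Br}). These series are signed counts of coloured plane partitions \cite{Yo}. They are dominated by the MacMahon function, and so converge.
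\end{proof}

\end{document}
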